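\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newcommand\ps[2]{\left\langle #1,#2\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A defect inequality and alternating projections]{A defect inequality and convergence in the method of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the product of the orthogonal projections onto $N\ge2$ closed subspaces of a Hilbert space, and let $P_M$ be the orthogonal projection onto their intersection. Badea and Seifert proved that $\sum_{n\ge0}T^n(I-T)x$ converges unconditionally to $x-P_Mx$, that the convergence of $T^nx$ to $P_Mx$ is either arbitrarily slow or exponentially fast at an explicit rate, and that on a dense subspace it is faster than any polynomial rate. Their proof rests on the theory of Ritt operators and on the functional calculus for the numerical range. We give a short, self-contained proof of the whole theorem which uses no spectral theory. Its main step is a single inequality for $\ps{x-Tx}{y}$, obtained from Pythagoras' theorem and the Cauchy-Schwarz inequality.
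\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The method of alternating projections approximates the projection of a vector onto an intersection of subspaces by projecting onto the individual subspaces in turn. Let $M_1,\dotsc,M_N$, where $N\ge2$, be closed subspaces of a Hilbert space $X$ and let $M$ be their intersection. Write $P_1,\dotsc,P_N$ and $P_M$ for the corresponding orthogonal projections, and put $T=P_N\cdots P_1$. By theorems of von Neumann \cite{vN49} and Halperin \cite{Hal62},
\begin{equation}\label{conv}
\lim_{n\to\infty}\|T^nx-P_Mx\|=0,\quad x\in X.
\end{equation}
The speed of convergence obeys a dichotomy \cite{BGM11, BaDeHu09, DeHu10}. Either $\|T^n-P_M\|$ decays exponentially, or the convergence is \emph{arbitrarily slow}, meaning that for every sequence $(r_n)$ of positive numbers tending to zero some $x\in X$ satisfies $\|T^nx-P_Mx\|\ge r_n$ for all $n\ge0$.

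Badea and Seifert \cite[Theorem~4.3]{BaSe16} strengthened these statements in three ways. They showed that the series $\sum_{n\ge0}T^n(I-T)x$ converges unconditionally, they gave a new bound for the exponential rate in terms of the Friedrichs number of the subspaces, and they proved that for $x$ in a dense subspace the convergence is \emph{super-polynomially fast}, meaning that $\|T^nx-P_Mx\|=o(n^{-\alpha})$ for every $\alpha>0$. Their argument places the numerical range of $T$ in a Stolz domain, using \cite{Cro08}, and then applies Crouzeix's theorem \cite{Cro07}, an approach which originates with Delyon and Delyon \cite{DeDe99}. It goes on to use results on Ritt operators, the Bessaga-Pe\l czy\'nski theorem, the mean ergodic theorem, M\"uller's theorem on slowly decaying orbits \cite{Mue88} and Esterle's Mittag-Leffler theorem \cite{Est84}.

Parts of the theorem have since been revisited. In \cite{BaSe17} the same authors derive the dichotomy and the super-polynomial rate from a weaker resolvent bound, by means of a quantified Katznelson-Tzafriri theorem together with \cite{Est84, Mue88}. Reich and Zalas \cite{ReZa23} treat real spaces and give a second proof of the decay of $T^n(I-T)x$, based on \cite{Cro08}. Rates for initial vectors in $M_1^\perp+\dots+M_N^\perp$ are obtained in \cite{BoKo20, ReZa23}.

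The purpose of this paper is to prove the full theorem, stated below as Theorem~\ref{thm:main}, without any of these tools. The starting point is the inequality
$$|\ps{x-Tx}{y}|^2\le N^2\big(\|x\|^2-\|Tx\|^2\big)\big(\|y\|^2-\|T^*y\|^2\big),\quad x,y\in X.$$
If $x$ runs along an orbit of $T$ and $y$ along an orbit of $T^*$, both brackets telescope. Summing in one way gives $\|T^n(I-T)\|\le N/(n+1)$, and summing in another gives unconditional convergence. Vectors with fast and with slow orbits are then written down directly, as an infinite product and as a series. To our knowledge this route is new. Several of its ingredients are not, and their sources are given where they are used. No result from the literature, not even \eqref{conv}, is assumed in the proof.

{\bf Organisation of the paper.}
Section~\ref{sec:Ritt} contains the above inequality and its consequences. In Section~\ref{sec:rates} we prove both halves of the dichotomy. Section~\ref{sec:main} assembles the theorem and, as a supplement, recovers the explicit subspaces found in \cite{BaSe16}.

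{\bf Notation.}
The symbols introduced above keep their meaning throughout, and $X$ may be real or complex. Since $P_kP_M=P_MP_k=P_M$, each $P_k$ fixes $M$ pointwise and leaves $M^\perp$ invariant. The same is therefore true of the contraction $T$, and $T^nx-P_Mx=T^n(x-P_Mx)$. Empty products of operators equal the identity $I$, the range of an operator $A$ is $\Ran(A)$, and $0^0=1$.

\section{Ritt estimates and unconditional convergence}\label{sec:Ritt}

We measure the loss of norm under $T$ and under $T^*=P_1\cdots P_N$ by the \emph{defects}
$$\delta(x)=\big(\|x\|^2-\|Tx\|^2\big)^{1/2},\qquad \delta_*(y)=\big(\|y\|^2-\|T^*y\|^2\big)^{1/2}.$$
The first estimate in the following lemma is a familiar one; compare \cite[Lemma~4.2]{BGM11} and the proof of \cite[Lemma~3.1]{ReZa23}. The point is to apply it to $T^*$ as well as to $T$.

\begin{lem}\label{lem:key}
Let $x,y\in X$. Then
\begin{equation}\label{eq:dist}
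\dist(x,M_k)^2\le k\,\delta(x)^2,\quad 1\le k\le N,
\end{equation}
and if $x\in M_1$ the factor $k$ may be replaced by $k-1$. Moreover,
\begin{equation}\label{eq:key}
|\ps{x-Tx}{y}|\le N\delta(x)\delta_*(y).
\end{equation}
\end{lem}

\begin{proof}
Let $u_k=P_k\cdots P_1x$, with $u_0=x$, and let $d_k=u_{k-1}-u_k$ for $1\le k\le N$. Then $u_k\in M_k$ and $d_k\in M_k^\perp$, so $\|d_k\|^2=\|u_{k-1}\|^2-\|u_k\|^2$ and hence $\sum_{k=1}^N\|d_k\|^2=\delta(x)^2$. By the Cauchy-Schwarz inequality,
$$\dist(x,M_k)\le\|x-u_k\|\le\|d_1\|+\dots+\|d_k\|\le\sqrt{k}\,\delta(x).$$
If $x\in M_1$ then $d_1=0$, so only $k-1$ terms appear. This proves the first claim. Applied to the subspaces in reverse order, it gives $\dist(y,M_k)\le\sqrt N\,\delta_*(y)$ for every $k$. Since $x-Tx=d_1+\dots+d_N$ and $d_k\in M_k^\perp$,
\[
|\ps{x-Tx}{y}|\le\sum_{k=1}^N\|d_k\|\dist(y,M_k)\le\sqrt N\,\delta(x)\cdot\sqrt N\,\delta_*(y).\qedhere
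\]
\end{proof}

\begin{prp}\label{prp:Ritt}
We have
\begin{equation}\label{eq:Ritt}
\|T^n(I-T)\|\le\frac{N}{n+1},\quad n\ge0.
\end{equation}
Furthermore, for every $x\in X$ the series $\sum_{n\ge0}T^n(I-T)x$ converges unconditionally to $x-P_Mx$, and \eqref{conv} holds.
\end{prp}

\begin{proof}
Let $x,y\in X$ with $\|y\|\le1$, and put $a_i=\delta(T^ix)$ and $b_j=\delta_*(T^{*j}y)$. By telescoping, $\sum_{i\ge0}a_i^2\le\|x\|^2$ and $\sum_{j\ge0}b_j^2\le1$. Applying \eqref{eq:key} to $T^ix$ and $T^{*j}y$ gives
\begin{equation}\label{eq:split}
|\ps{T^{i+j}(I-T)x}{y}|\le Na_ib_j,\quad i,j\ge0.
\end{equation}
Summing over the $n+1$ pairs with $i+j=n$, we obtain
$$(n+1)|\ps{T^n(I-T)x}{y}|\le N\sum_{i=0}^na_ib_{n-i}\le N\|x\|,$$
which proves \eqref{eq:Ritt}. Summing instead over the pairs $(i,i)$ and $(i,i+1)$ with $i\ge m$, we obtain
\begin{equation}\label{eq:tail}
\sum_{n\ge2m}|\ps{T^n(I-T)x}{y}|\le N\sum_{i\ge m}a_i(b_i+b_{i+1})\le2N\bigg(\sum_{i\ge m}a_i^2\bigg)^{1/2}.
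\end{equation}
The right-hand side does not depend on $y$, so it bounds $\|\sum_{n\in F}T^n(I-T)x\|$ for every finite set $F$ of integers $n\ge2m$. It also tends to zero as $m\to\infty$. This is the Cauchy criterion for unconditional convergence: all rearrangements of the series converge, and to the same sum.

The partial sums of the series are $x-T^nx$, so $(T^nx)$ has a limit $z$. Then $Tz=z$, so $\delta(z)=0$ and $z\in M$ by \eqref{eq:dist}. Hence $z=P_Mz=\lim_{n\to\infty} P_MT^nx=P_Mx$.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item For $m=0$, \eqref{eq:tail} yields the unconditional Ritt condition of \cite{KaPo08} with constant $2N$. Sharing a power of $T$ between $x$ and $y$ is the usual way of exploiting square function estimates for $T$ and $T^*$; see \cite{KaPo08, LeMe14}. What makes the argument short here is that the square sums telescope. An inequality of the form \eqref{eq:key} says that $I-T$ factors through the defect operators of $T$ and $T^*$, a relation known as Shmul'yan domination; see \cite{BaSu15}.
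\item If $\|x\|=1$ and $\lambda=\ps{Tx}{x}$, then \eqref{eq:key} with $y=x$ gives $|1-\lambda|\le N(1-|\lambda|^2)$. So the diagonal case of \eqref{eq:key} is a Stolz condition on the numerical range, and it is by keeping $x$ and $y$ separate that we avoid the functional calculus. See \cite{Dun07} for a quadratic form condition implying $\|T^n(I-T)\|=O(n^{-1})$, and \cite{SNWKJ23} for bounds with explicit dependence on $N$ obtained from the numerical range.
\end{enumerate}
\end{rem}

We turn to super-polynomial convergence. Since $I-T^m=\sum_{i=0}^{m-1}T^i(I-T)$, it follows from \eqref{eq:Ritt} that
\begin{equation}\label{eq:gain}
\|T^n(I-T^m)\|\le\frac{Nm}{n+1},\quad n\ge0,\ m\ge1.
\end{equation}
Thus a factor $I-T^m$ gains one power of $n$, and yet for large $m$ it hardly moves a given vector of $M^\perp$. We apply infinitely many such factors. This is an explicit substitute for the Mittag-Leffler argument in \cite{BaSe16}.

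\begin{prp}\label{prp:dense}
The set $X_\infty$ of all $x\in X$ for which the convergence in \eqref{conv} is super-polynomially fast is a dense subspace of $X$.
\end{prp}

\begin{proof}
Clearly $X_\infty$ is a subspace containing $M$, so it suffices to approximate a given $x\in M^\perp$. Let $\varepsilon>0$. For $j\ge1$ use \eqref{conv} to choose $m_j\ge1$ with $\|T^{m_j}x\|\le4^{-j}\varepsilon$, and let $A_j=I-T^{m_j}$, so that $\|A_j\|\le2$. For $j>p\ge0$,
$$\|A_{p+1}\cdots A_{j-1}x-A_{p+1}\cdots A_jx\|=\|A_{p+1}\cdots A_{j-1}T^{m_j}x\|\le2^{-j}\varepsilon.$$
Hence the limits $y_p=\lim_{j\to\infty}A_{p+1}\cdots A_jx$ exist in $M^\perp$, and they satisfy $\|y_0-x\|\le\varepsilon$ and $y_0=A_1\cdots A_py_p$. Fix $p\ge1$ and write $q=\lfloor n/p\rfloor$. By \eqref{eq:gain},
$$\|T^ny_0\|\le\|T^{pq}y_0\|\le\|y_p\|\prod_{j=1}^p\|T^qA_j\|=O(n^{-p}),\quad n\to\infty.$$
Since $p$ is arbitrary, $y_0\in X_\infty$.
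\end{proof}

\section{The Friedrichs number and rates of convergence}\label{sec:rates}

The \emph{Friedrichs number} of $M_1,\dotsc,M_N$, as defined in \cite{BGM11}, is
$$c=\sup\bigg\{\frac1{N-1}\sum_{j\ne k}\ps{v_j}{v_k}:v_k\in M_k\cap M^\perp,\ \sum_{k=1}^N\|v_k\|^2=1\bigg\}.$$
As in \cite{BaSe16}, the subspaces are called \emph{aligned} when $c=1$. If the subspaces all coincide then the above set is empty and we put $c=0$. In that case $T=P_M$ and Theorem~\ref{thm:main} is trivial, so we exclude it in this section. Taking all but one of the $v_k$ to be zero then shows that $c\ge0$.

The next identity, which shows that $c\le1$, is known; see \cite[Remark~3.25]{Kas11} and \cite[Section~3]{BaSe16}. We include the short proof.

\begin{lem}\label{lem:c}
We have
$$\inf\bigg\{\sum_{k=1}^N\dist(x,M_k)^2:x\in M^\perp,\ \|x\|=1\bigg\}=(N-1)(1-c).$$
\end{lem}

\begin{proof}
Define $V\colon\bigoplus_{k=1}^N(M_k\cap M^\perp)\to M^\perp$ by $V(v_1,\dotsc,v_N)=v_1+\dots+v_N$. Expanding the square shows that $\|V\|^2=1+(N-1)c$. The adjoint is given by $V^*x=(P_1x,\dotsc,P_Nx)$, so the sum in the statement equals $N-\|V^*x\|^2$. Its infimum is therefore $N-\|V\|^2$.
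\end{proof}

In the exponential estimate we first pass to a vector of $M_1$, as is done in \cite{BaSe16, PuReZa13}.

\begin{prp}\label{prp:fast}
For all $x\in X$ and $n\ge0$,
\begin{equation}\label{eq:fast}
\|T^nx-P_Mx\|\le\bigg(1-\frac{2(1-c)}{N}\bigg)^{n/2}\|x-P_Mx\|.
\end{equation}
\end{prp}

\begin{proof}
Since $M^\perp$ is invariant under $T$, it suffices to consider $x\in M^\perp$ and $n=1$. Let $y=P_1x\in M_1\cap M^\perp$. By Lemmas~\ref{lem:c} and~\ref{lem:key},
$$(N-1)(1-c)\|y\|^2\le\sum_{k=1}^N\dist(y,M_k)^2\le\frac{N(N-1)}2\big(\|y\|^2-\|Ty\|^2\big).$$
Thus $\|Ty\|^2\le(1-2(1-c)/N)\|y\|^2$. As $Ty=Tx$ and $\|y\|\le\|x\|$, the result follows.
\end{proof}

For slow convergence we use a gliding hump. The choice of signs is borrowed from Sokal's proof of the uniform boundedness theorem \cite{Sok11}.

\begin{prp}\label{prp:slow}
If $c=1$, then the convergence in \eqref{conv} is arbitrarily slow.
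\end{prp}

\begin{proof}
For contractions $A,B$ and $w\in X$ we have $\|w-ABw\|\le\|w-Aw\|+\|w-Bw\|$, and hence
$$\|w-T^nw\|\le n\sum_{k=1}^N\dist(w,M_k).$$
So by Lemma~\ref{lem:c} there is, for each $n$, a unit vector $w\in M^\perp$ with $\|T^nw\|\ge2/3$.

Let $(r_n)$ be a positive sequence tending to zero. By scaling we may assume that $r_n\le1$ for all $n$. Choose integers $0=n_0<n_1<\dots$ such that $r_n\le4^{-j}$ whenever $n\ge n_j$, and then vectors $w_j\in M^\perp$ such that
$$\|w_j\|=3\cdot4^{-j},\qquad\|T^{n_{j+1}}w_j\|\ge2\cdot4^{-j},\qquad j\ge0.$$
For any $u,v\in X$ at least one of $\|u+v\|$ and $\|u-v\|$ is no less than $\|v\|$. Changing the signs of $w_1,w_2,\dotsc$ in turn where necessary, we can therefore arrange that
$$\|T^{n_{j+1}}(w_0+\dots+w_j)\|\ge2\cdot4^{-j},\quad j\ge0.$$
Let $x=\sum_{j\ge0}w_j$, so that $P_Mx=0$. If $n_j\le n<n_{j+1}$, then
\[
\|T^nx\|\ge\|T^{n_{j+1}}x\|\ge2\cdot4^{-j}-\sum_{i>j}\|w_i\|=4^{-j}\ge r_n.\qedhere
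\]
\end{proof}

\section{The convergence theorem for alternating projections}\label{sec:main}

Collecting the four propositions, we obtain \cite[Theorem~4.3]{BaSe16}.

\begin{thm}[Badea and Seifert]\label{thm:main}
Let $M_1,\dotsc,M_N$ be $N\ge2$ closed subspaces of a real or complex Hilbert space $X$, with intersection $M$ and Friedrichs number $c$. For $x\in X$ and $n\ge0$ write $x_n=(P_N\cdots P_1)^nx$.
\begin{enumerate}[\upshape(i)]
\item For every $x\in X$ the series $\sum_{n\ge0}(x_n-x_{n+1})$ converges unconditionally to $x-P_Mx$, and $\|x_n-P_Mx\|\to0$ as $n\to\infty$.
\item If the subspaces are not aligned, then the convergence is exponentially fast, with
$$\|x_n-P_Mx\|\le\bigg(1-\frac{3(N-1)}{N^3}(1-c)\bigg)^{n/2}\|x-P_Mx\|$$
for all $x\in X$ and $n\ge0$.
\item If the subspaces are aligned, then the convergence is arbitrarily slow.
\item In either case, for each $\alpha>0$ we have $\|x_n-P_Mx\|=o(n^{-\alpha})$ for all $x$ in a dense subspace $X_\alpha$ of $X$. Moreover, the convergence is super-polynomially fast for all $x$ in a dense subspace $X_\infty$ of $X$.
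\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Proposition~\ref{prp:Ritt}. Part (ii) follows from Proposition~\ref{prp:fast}, because $3(N-1)/N^3\le3/N^2\le2/N$. Part (iii) is Proposition~\ref{prp:slow}, and (iv) follows from Proposition~\ref{prp:dense} on taking $X_\alpha=X_\infty$.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item The estimate \eqref{eq:fast} is sharper than the one in (ii), but we make no claim of novelty for its constant. The best possible bound for $\|T-P_M\|$ in terms of $c$ and $N$ is studied by Feshchenko \cite{Fes19}.
\item Alignment is often expressed by saying that $M_1^\perp+\dots+M_N^\perp$ is not closed. To see that this means $c=1$, let $W\colon\bigoplus_{k=1}^NM_k^\perp\to M^\perp$ be the summation map. Then $\|W^*x\|^2=\sum_{k=1}^N\dist(x,M_k)^2$ for $x\in M^\perp$, so $W^*$ is injective. By the closed range theorem, $\Ran(W)$ is closed if and only if $W^*$ is bounded below, and by Lemma~\ref{lem:c} this happens if and only if $c<1$.
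\end{enumerate}
\end{rem}

The theorem asserts only that suitable dense subspaces exist, but its original proof shows that one may take $X_\alpha=M\oplus\Ran(I-T)^\alpha$. We finish by checking that this information is not lost. The fractional powers are given by
$$(I-T)^\alpha=\sum_{j\ge0}(-1)^j\binom\alpha jT^j,\quad\alpha>0.$$
The coefficients are $O(j^{-1-\alpha})$ and sum to zero, so $(I-T)^\alpha$ vanishes on $M$ and maps into $M^\perp$. Multiplying the series gives $(I-T)^\alpha(I-T)^\beta=(I-T)^{\alpha+\beta}$.

\begin{prp}
In Theorem~\ref{thm:main} one may take $X_\alpha=M\oplus\Ran(I-T)^\alpha$ for $\alpha>0$, and $X_\infty=\bigcap_{\alpha>0}X_\alpha$.
\end{prp}

\begin{proof}
The vector $y_0=A_1\cdots A_py_p$ in the proof of Proposition~\ref{prp:dense} lies in $\Ran(I-T)^p$ for every integer $p\ge1$, and hence in every $X_\alpha$. So $\bigcap_{\alpha>0}X_\alpha$ is dense.

Let $0<\beta<1$. Since $(I-T)^\beta=\sum_{j\ge1}(-1)^{j}\binom\beta j(T^j-I)$, the estimate \eqref{eq:gain} gives
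$$\|T^n(I-T)^\beta\|\le C_\beta\bigg(\frac N{n+1}\sum_{1\le j\le n}j^{-\beta}+2\sum_{j>n}j^{-1-\beta}\bigg)=O(n^{-\beta})$$
for some constant $C_\beta$. Given $\alpha>0$, write $\alpha=p\beta$ with $p$ an integer and $0<\beta<1$. Then
$$\|T^n(I-T)^\alpha\|\le\|T^{\lfloor n/p\rfloor}(I-T)^\beta\|^p=O(n^{-\alpha}).$$
Finally, for $z\in X$ and $m=\lfloor n/2\rfloor$, it follows from \eqref{conv} that
\[
\|T^n(I-T)^\alpha z\|\le\|T^{n-m}(I-T)^\alpha\|\,\|T^mz-P_Mz\|=o(n^{-\alpha}).\qedhere
\]
\end{proof}

\end{document}
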